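Claude

*Autonomous unpublished manuscript*

# Failure of Ergodicity for Typical Systems of Falling Balls with Increasing Masses

**Abstract.** We study $n\ge2$ point masses $m_1,\dots,m_n$ on a vertical half line, moving under constant gravity and colliding elastically with each other and with the floor. Wojtkowski conjectured that this system is ergodic when the masses decrease upwards. We prove the converse for typical masses and every $n$. If $m_1<\dots<m_n$ and the masses avoid one algebraic hypersurface, then invariant tori fill a set of positive measure, so the flow is not ergodic. The same holds for almost every gas under a sufficiently heavy top particle, and for identical particles under a heavier one, apart from finitely many mass ratios. The proof reduces the dynamics near a periodic orbit to one quadratic recursion and evaluates the twist determinant at unphysical masses whose sum tends to zero.

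Primary subject classification: 37J40

Secondary subject classification: 37C83, 70H14

## §1. Introduction

Falling balls are among the few Hamiltonian systems with arbitrarily many degrees of freedom whose Lyapunov exponents can be controlled. The model was introduced by Wojtkowski [W(1990)]. It consists of $n$ particles with heights $0\le q_1\le\dots\le q_n$, velocities $v_i$ and masses $m_i>0$. Each has acceleration $-1$, and the collisions between neighbors and with the floor $q=0$ are elastic. The energy
$$H=\sum_{i=1}^n m_i\left(q_i+\tfrac12v_i^2\right)$$
is conserved, and the flow on a level $H=\text{const}>0$ preserves the finite Liouville measure. The scaling $(q,v,t)\mapsto(a^2q,av,at)$ identifies all these levels. For equal masses the system is integrable.

For $m_1\ge\dots\ge m_n$ Wojtkowski found an invariant cone field, and his conjecture says that the flow is then hyperbolic and ergodic unless $m_1=m_n$. Simányi [Sim(1996)] proved hyperbolicity when $m_1>m_2$. Ergodicity for $n=2$ is proved in [L-W(1995)], and the preprint [Sim(2024)] announces it for almost all decreasing masses.

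The opposite ordering is expected to destroy ergodicity, but much less has been proved about it. For $n=2$ and $m_1<m_2$ there is a linearly stable periodic orbit ([W(1990)], Proposition 4), and the surrounding islands appear in the numerical studies [L-M(1986)] and [W-G-C(1990)]. The closest earlier work is that of Cheng and Wojtkowski [C-W(1991)]. They proved that the analogous orbit of $n$ balls is linearly stable when the masses increase and are sufficiently close to each other.

Two things were missing for a converse to Wojtkowski's conjecture. One is linear stability for masses far from equal. The other is the nonlinear theory, since a linearly stable orbit does not by itself contradict ergodicity. One must exclude low order resonances and show that an $(n-1)\times(n-1)$ matrix of Birkhoff coefficients is nonsingular, for every $n$. We do this in three steps.

**Step I.** Near the periodic orbit, the impulses received by the top ball satisfy a single quadratic recursion.

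**Step II.** An identity for the characteristic polynomial of this recursion places all multipliers on the unit circle.

**Step III.** The recursion gives the Birkhoff coefficients in closed form. The formulas make sense for complex masses, and they become very simple when the total mass tends to zero.

Verifying an algebraic nondegeneracy condition at degenerate, complexified masses is a technique from the theory of hard balls, see [S-Sz(1999)] and [Sim(2004)].

**Theorem.** *For every $n\ge2$ there is a polynomial $\Delta\in\mathbb Z[m_1,\dots,m_n]$, with $\Delta(1,\dots,1,s)\not\equiv0$, for which the following holds. Suppose that the positive masses satisfy one of these conditions:*

(i) $m_1\le\dots\le m_{n-1}<m_n$;

(ii) *$m_1,\dots,m_{n-1}$ are arbitrary, and $m_n$ exceeds a threshold depending on them;*

(iii) *$n=3$ and $2m_1<m_2+m_3$.*

*Then the periodic orbit of §2.1 is linearly stable: its $2n-2$ multipliers are distinct and have modulus one. If also $\Delta(m)\ne0$, then every neighborhood of this orbit in its energy level contains a set of positive Liouville measure filled by invariant $n$-tori with quasi-periodic motion. In particular, the flow is not ergodic.*

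**Corollary.** *For every $n\ge2$ the flow is not ergodic in each of the following cases:*

(a) *for an open, dense set of full measure in the region $m_1<\dots<m_n$;*

(b) *for $m_1=\dots=m_{n-1}=1$ and all but finitely many $m_n>1$;*

(c) *for almost every $(m_1,\dots,m_{n-1})$ and all sufficiently large $m_n$.*

**Remark 1.** In (b) and (c) the top particle is a piston resting on a one-dimensional gas. Case (c) includes gases with decreasing masses, which are completely hyperbolic without the piston.

**Remark 2.** Linear stability is proved with no exceptional masses. We do not decide ergodicity on the hypersurface $\Delta=0$.

Section 2 describes the orbit and collects the tools. Steps I and II occupy §3, and Step III occupies §4. In §5 we return to positive masses and complete the proof.

## §2. Prerequisites

Throughout the paper
$$N=n-1,\qquad \mu_i=\frac1{m_i},\quad \mu_0=0,\qquad M_i=m_i+\dots+m_n,\quad M_{n+1}=0,$$
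$$c_i=\mu_{i+1}^2-\mu_i^2\qquad(0\le i\le N).$$
A collision of *type* $i$ is one between balls $i$ and $i+1$. Ball $0$ is the floor, with $q_0=v_0=0$. The *impulse* of the collision is the momentum gained by ball $i+1$.

### 2.1. The periodic orbit

Put $h_0=0$ and $h_i=h_{i-1}+(M_i+M_{i+1})/(8m_i)$. Let ball $i$ leave the height $h_{i-1}$ at the times $(i-1)/2+\mathbb Z$ with upward velocity $M_i/(2m_i)$. Half a unit of time later it reaches $h_i$ with velocity $M_{i+1}/(2m_i)$, and then it retraces its path.

For the top ball this is free fall from rest. For $i<n$, ball $i$ arrives at $h_i$ with momentum $M_{i+1}/2$ exactly when ball $i+1$ arrives there with the opposite momentum. Their elastic collision reverses both velocities, as required. The intervals $[h_{i-1},h_i]$ have disjoint interiors, so no other collisions occur.

We obtain an orbit of period $1$, and we work on its energy level. Its collisions are labeled $(i,k)$, where $0\le i\le N$ and $k\equiv i \pmod 2$. The collision $(i,k)$ has type $i$, takes place at time $k/2$, and has impulse $M_{i+1}$.

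Simultaneous collisions of this orbit involve disjoint sets of balls, so the flow across them is a product of analytic maps. Let $x_*$ be the phase point at time $1/4$. Let $\Sigma$ be a small piece of the hypersurface $v_1=v_1(x_*)$ through $x_*$ in the energy level. It is transversal to the flow and has dimension $2N$. Its Poincaré map $F$ is real-analytic and symplectic, and $F(x_*)=x_*$.

For any prescribed finite range of $k$, orbits starting close enough to $x_*$ have corresponding collisions $(i,k)$, and each ball meets its collisions in the order of increasing $k$. Their impulses $P_i(k)$ are germs of analytic functions on $\Sigma$ at $x_*$. We set $P_n=0$.

### 2.2. A sequence of polynomials

Define $\Pi_n=0$, $\Pi_N=m_n$, and
$$(\mu_i+\mu_{i+1})\,x\,\Pi_i=\mu_i\Pi_{i-1}+\mu_{i+1}\Pi_{i+1}\qquad(1\le i\le N).\tag{2.1}$$
The polynomial $\Pi_i(x)$ has degree $N-i$ and the parity of its degree. Its leading coefficient is $m_n\prod_{j=i+1}^N(1+m_j/m_{j+1})$. Substituting $x=1$ in (2.1) gives
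$$\Pi_i(1)=M_{i+1}.\tag{2.2}$$

For positive masses, $\Pi_{i-1}$ and $\Pi_{i+1}$ have opposite signs at every zero of $\Pi_i$. Together with $\Pi_i(1)>0$ and parity, the usual induction for Sturm sequences gives the following.

**Property 2.1.** The zeros of $\Pi_i$ are simple and lie in $(-1,1)$, and those of $\Pi_{i+1}$ strictly interlace them.

We put
$$D(x)=\sum_{i=0}^Nc_iM_{i+1}\Pi_i(x)^2.\tag{2.3}$$
This is an even polynomial of degree $2N$. Write $p_i(\theta)=\Pi_i(\cos\theta)$ and $d(\theta)=D(\cos\theta)$, and let
$$T(\theta,\varphi)=\sum_{i=0}^Nc_i\,p_i(\theta)\,p_i(\varphi)\,p_i(\theta+\varphi).\tag{2.4}$$
The functions $d$ and $T$ are $\pi$-periodic in each variable. Since each $p_i$ is even,
$$T(\theta,0)=T(\theta,-\theta)=d(\theta),\qquad T(-\varphi,\theta+\varphi)=T(\theta,\varphi).\tag{2.5}$$

### 2.3. Birkhoff normal form and invariant tori

Numbers $\lambda_1,\dots,\lambda_N\in\mathbb C\setminus\{0\}$ are called *nonresonant* if
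$$\lambda_1^{k_1}\cdots\lambda_N^{k_N}\ne1\qquad\text{for all }k\in\mathbb Z^N\text{ with }0<\textstyle\sum|k_j|\le4.$$
The only deep result we need is the following classical one. See Appendices 7 and 8 of [A(1989)], and §6.3 of [A-K-N(2006)].

**Theorem 2.2 (Birkhoff; Kolmogorov–Arnold–Moser).** *Let $F$ be a real-analytic symplectic map in dimension $2N$. Suppose it has a fixed point with multipliers $e^{\pm2i\theta_j}$, where the $\theta_j$ are real and the numbers $e^{2i\theta_j}$ are nonresonant. For a suitable choice of the signs of the $\theta_j$, there are real-analytic symplectic coordinates $\zeta\in\mathbb C^N=\mathbb R^{2N}$ in which $F$ reads*
$$\zeta_j\mapsto\zeta_je^{2i\hat\theta_j}+O(|\zeta|^4),\qquad \hat\theta_j=\theta_j+\sum_l\beta_{jl}|\zeta_l|^2,\tag{2.6}$$
*with real $\beta_{jl}$. If $\det(\beta_{jl})\ne0$, then every neighborhood of the fixed point contains a set of positive measure filled by invariant $N$-tori, on which $F$ is conjugate to translations.*

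## §3. The Recursion and Linear Stability

Let $C$ be the averaging operator
$$(Cf)(k)=\tfrac12\bigl(f(k-1)+f(k+1)\bigr).$$
It takes sequences indexed by integers of one parity to sequences indexed by the other parity. Put
$$y(k)=P_N(k)/m_n\qquad(k\equiv N \bmod 2).$$
Then $y(k)\circ F=y(k+2)$, and $y\equiv1$ on the periodic orbit.

**Proposition 3.1.** *We have $P_i=\Pi_i(C)y$ for $0\le i\le N$, and*
$$\sum_{i=0}^Nc_i\,\Pi_i(C)\Bigl[\bigl(\Pi_i(C)y\bigr)^2\Bigr]=8H.\tag{3.1}$$

**Proof.** Consider a collision of type $i$ with impulse $P$. Let $V$ be the velocity of the center of mass of the pair, with $V=0$ for the floor. Then
$$v_i=V\pm\tfrac12\mu_iP,\qquad v_{i+1}=V\mp\tfrac12\mu_{i+1}P,\tag{3.2}$$
with the upper signs before the collision and the lower signs after it.

Let $1\le i\le N$. The difference $v_i-v_{i+1}$ is constant in free fall. Between the collisions $(i,k-1)$ and $(i,k+1)$ it changes only at $(i-1,k)$ and, if $i<N$, at $(i+1,k)$. It increases there by $\mu_iP_{i-1}(k)$ and $\mu_{i+1}P_{i+1}(k)$, respectively. By (3.2),
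$$(\mu_i+\mu_{i+1})\,CP_i=\mu_iP_{i-1}+\mu_{i+1}P_{i+1}.$$
Comparison with (2.1) gives $P_i=\Pi_i(C)y$ by downward induction.

Next let $G_i$ be the total energy of the balls $i+1,\dots,n$, so that $G_0=H$ and $G_n=0$. It can change only at collisions of type $i$. For $k\not\equiv i$, denote by $G_i(k)$ its value between $(i,k-1)$ and $(i,k+1)$. The energies per unit mass $e_i=q_i+v_i^2/2$ satisfy
$$e_{i+1}-e_i=(\mu_i+\mu_{i+1})G_i-\mu_iG_{i-1}-\mu_{i+1}G_{i+1}\qquad(0\le i\le N),$$
where the term with $\mu_0$ is absent.

Average this identity over the instants just before and just after the collision $(i,k)$. There $q_i=q_{i+1}$, so by (3.2) the left side averages to $c_iP_i(k)^2/8$. At both instants $G_{i\pm1}$ has the value $G_{i\pm1}(k)$. Therefore
$$\tfrac18c_iP_i^2=(\mu_i+\mu_{i+1})\,CG_i-\mu_iG_{i-1}-\mu_{i+1}G_{i+1}.\tag{3.3}$$

Apply $\Pi_i(C)$ to (3.3) and sum over $i$. By (2.1) the sequences $G_1,\dots,G_N$ drop out. What remains on the right is $\mu_1\bigl(C\Pi_0(C)-\Pi_1(C)\bigr)G_0$. As $G_0=H$ is constant, (2.2) shows that this equals $\mu_1(M_1-M_2)H=H$. ∎

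Writing $y=1+\eta$ and keeping the energy fixed, we turn (3.1) into
$$2D(C)\eta+B(\eta,\eta)=0,\qquad B(\eta,\eta')=\sum_{i=0}^Nc_i\,\Pi_i(C)\bigl[\Pi_i(C)\eta\cdot\Pi_i(C)\eta'\bigr].\tag{3.4}$$
This equation is exact.

**Proposition 3.2.** *The map that assigns to a tangent vector of $\Sigma$ at $x_*$ the sequence of variations $\delta y(k)$ is an isomorphism onto the solution space of $D(C)\eta=0$. Consequently, if $\pm\cos\theta_1,\dots,\pm\cos\theta_N$ are the zeros of $D$, then the multipliers of $F$ are $e^{\pm2i\theta_j}$.*

**Proof.** By (3.4) the variations solve $D(C)\eta=0$. This is a linear recursion of order $2N$ on the integers $k\equiv N \pmod 2$. Both spaces thus have dimension $2N$, and it suffices to prove injectivity.

Suppose $\delta y=0$. Then all $\delta P_i$ vanish. Since $\delta G_0=0$, the equations (3.3) for $i=0,1,\dots$ give successively $\delta G_1=0$, $\delta G_2=0$, and so on. Hence all $\delta e_i$ vanish.

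On $\Sigma$, formula (3.2) shows that $v_i-v_{i+1}$ is a constant multiple of $P_i(0)$ for even $i$, and of $P_i(1)$ for odd $i$ (here $1\le i\le N$). Also $\delta v_1=0$ on $\Sigma$. So all $\delta v_i$ vanish, and then so do all $\delta q_i$.

The isomorphism conjugates $dF(x_*)$ to the shift $k\mapsto k+2$. The last assertion follows because $Ce^{ik\theta}=\cos\theta\cdot e^{ik\theta}$. ∎

We now locate the zeros of $D$. Put $W_i=\mu_{i+1}(x\Pi_i-\Pi_{i+1})$ for $0\le i\le N$, and
$$A_i=\mu_i^2\left(\Pi_{i-1}^2-2x\Pi_{i-1}\Pi_i+\Pi_i^2\right)\qquad(1\le i\le n).$$
Note that $A_i\ge0$ on $[-1,1]$ and that $A_n=1$.

**Lemma 3.3.** *We have*
$$(1-x^2)D=\sum_{i=1}^nm_iA_i-M_1W_0^2.\tag{3.5}$$

**Proof.** Completing the square gives
$$A_{i+1}=W_i^2+(1-x^2)\mu_{i+1}^2\Pi_i^2\qquad(0\le i\le N).$$
For $1\le i\le N$, equation (2.1) says that $W_i=\mu_i(\Pi_{i-1}-x\Pi_i)$. Hence also
$$A_i=W_i^2+(1-x^2)\mu_i^2\Pi_i^2.$$
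If we set $A_0=W_0^2$, then $A_{i+1}-A_i=(1-x^2)c_i\Pi_i^2$ for all $0\le i\le N$. Multiply by $M_{i+1}$ and sum by parts. ∎

**Lemma 3.4.** *Suppose that the masses are positive and that $D<0$ at every zero of $\Pi_0$. Then the $2N$ multipliers of $F$ are distinct and have modulus one.*

**Proof.** Let $x_1>\dots>x_N$ be the zeros of $\Pi_0$, and put $x_0=1$, $x_{N+1}=-1$. We have $W_0(1)=1$, and by parity $W_0(-1)=(-1)^{N+1}$. For $1\le j\le N$, Property 2.1 shows that $W_0(x_j)=-\mu_1\Pi_1(x_j)$ has the sign $(-1)^j$. So $W_0$ has a zero in each of the $N+1$ intervals $(x_{j+1},x_j)$.

By (3.5), $D$ is positive at these zeros, while it is negative at $x_1,\dots,x_N$. Thus $D$ has $2N$ simple zeros in $(-1,1)$. None of them is $0$, because $D$ is even. They can therefore be written as $\pm\cos\theta_j$ with distinct $\theta_j\in(0,\pi/2)$, and Proposition 3.2 applies. ∎

**Proposition 3.5.** *Each of the conditions (i)–(iii) of the Theorem implies the hypothesis of Lemma 3.4.*

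**Proof.** (i) At a zero of $\Pi_0$ the term $i=0$ of (2.3) vanishes. All other terms are nonpositive, and the last one is $c_Nm_n^3<0$.

(ii) Fix $m_1,\dots,m_N$ and let $m_n\to\infty$. By (2.1), $\Pi_i/m_n$ converges to a polynomial $\hat\Pi_i$ of the same degree. We have $\hat\Pi_N=1$, $\hat\Pi_{N-1}=x$ and $\hat\Pi_i(1)=1$, and (2.1) still holds for $i<N$. So the $\hat\Pi_i$ also have Property 2.1.

Each zero $x_j$ of $\Pi_0$ therefore tends to a point $\hat x_j\in(-1,1)$ with $\hat\Pi_1(\hat x_j)\ne0$. In (3.5) the sum $\sum m_iA_i$ is $O(m_n^2)$, because $A_n=1$. On the other hand,
$$M_1W_0(x_j)^2\sim m_n^3\,\mu_1^2\,\hat\Pi_1(\hat x_j)^2.$$
Hence $D(x_j)<0$ for all large $m_n$.

(iii) Here $\Pi_2=m_3$ and $\Pi_1=M_2x$, and $\Pi_0$ vanishes when $x^2=m_1m_3/\bigl((m_1+m_2)M_2\bigr)$. At these points
$$D=c_1M_2^3x^2+c_2m_3^3=\frac{M_2m_3}{m_1m_2}\,(2m_1-m_2-m_3)<0.\qquad∎$$

## §4. The Twist Matrix Is Typically Nonsingular

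The definitions of §2.2 make sense for nonzero complex masses. Call $m\in\mathbb C^n$ *admissible* if
$$M_1\prod_{i=1}^nm_i\prod_{i=1}^N(m_i+m_{i+1})\ne0.\tag{4.1}$$
Then $D$ has degree exactly $2N$. Write its zeros as $\pm\cos\theta_j$ with $\theta_j\in\mathbb C$, and put $\lambda_j=e^{2i\theta_j}$. The $\lambda_j$ are determined up to permutations and inversions.

Suppose the $\lambda_j$ are nonresonant. Then $d(\pm\theta_j\pm\theta_l)\ne0$ for all $j,l$. Indeed, otherwise $\lambda_j^{\pm1}\lambda_l^{\pm1}\lambda_r^{\pm1}=1$ for some $r$, which is a resonance of order $1$ or $3$. So we may define the $N\times N$ matrix $K$ by
$$K_{jj}=\frac{T(\theta_j,\theta_j)^2}{2\,d(2\theta_j)},\qquad
K_{jl}=\frac{T(\theta_j,\theta_l)^2}{d(\theta_j+\theta_l)}+\frac{T(\theta_j,-\theta_l)^2}{d(\theta_j-\theta_l)}\quad(j\ne l).\tag{4.2}$$
It does not change when some $\theta_j$ is replaced by $-\theta_j$ or by $\theta_j+\pi$.

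**Definition 4.1.** An admissible mass vector is *good* if the $\lambda_j$ are nonresonant and $\det K\ne0$.

**Proposition 4.2.** *Let $m$ be positive and good, and let all multipliers of $F$ have modulus one. Then the matrix $(\beta_{jl})$ in (2.6) is nonsingular.*

**Proof.** Fix $k_0\equiv N \pmod 2$ and expand the function $\eta(k_0)$ in the coordinates $\zeta,\bar\zeta$ of Theorem 2.2. Its linear part is $\sum_j(z_j+\bar z_j)$, where $z_j=a_j\zeta_j$. Each $a_j$ is nonzero. Otherwise the vectors of the $\zeta_j$-plane would give $\delta y(k)=0$ for all $k$, contrary to Proposition 3.2.

Put $z_{-j}=\bar z_j$, $\theta_{-j}=-\theta_j$, $\hat\theta_{-j}=-\hat\theta_j$ and $E_\theta(k)=e^{i(k-k_0)\theta}$. The indices $a,b,c$ will run over $\pm1,\dots,\pm N$. We have $\eta(k)=\eta(k_0)\circ F^{(k-k_0)/2}$. So for $k$ in a fixed finite range, (2.6) gives $\eta=\eta_1+\eta_2+\eta_3+O(|z|^4)$, where
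$$\eta_1=\sum_az_aE_{\hat\theta_a},\qquad
\eta_2=\sum_{a,b}u_{ab}z_az_bE_{\hat\theta_a+\hat\theta_b},\qquad
\eta_3=\sum_{a,b,c}u_{abc}z_az_bz_cE_{\hat\theta_a+\hat\theta_b+\hat\theta_c}$$
with constant symmetric coefficients. The operators in (3.4) act on exponentials by
$$D(C)E_\theta=d(\theta)E_\theta,\qquad B(E_\theta,E_\varphi)=T(\theta,\varphi)E_{\theta+\varphi}.$$

Evaluate (3.4) at $k_0$ and compare Taylor coefficients in $z,\bar z$. The quadratic terms give
$$u_{ab}=-\frac{T(\theta_a,\theta_b)}{2\,d(\theta_a+\theta_b)}.$$

Now take the coefficient of $z_j|z_l|^2$. The term $\eta_3$ contributes nothing, since $d(\theta_j)=0$. The term $2D(C)\eta_1$ contributes $2d'(\theta_j)\beta_{jl}/|a_l|^2$. The only other cubic terms are those of $2B(\eta_1,\eta_2)$, namely
$$-\sum_{a,b,c}\frac{T(\theta_a,\theta_b)\,T(\theta_c,\theta_a+\theta_b)}{d(\theta_a+\theta_b)}\,z_az_bz_c.$$
The summands with $b=-a$ vanish, because $T(\theta_a,-\theta_a)=d(\theta_a)=0$.

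For $l\ne j$ there remain two summands with $\{a,b\}=\{j,l\}$, $c=-l$, and two with $\{a,b\}=\{j,-l\}$, $c=l$. For $l=j$ there remains the single summand with $a=b=j$, $c=-j$. By (2.5) their total coefficient is $-2K_{jl}$ in both cases. Hence
$$K_{jl}=d'(\theta_j)\,\beta_{jl}\,|a_l|^{-2},$$
and $\det K\ne0$ implies $\det(\beta_{jl})\ne0$. ∎

It remains to find one good mass vector for each $n$. It need not be positive, and its multipliers need not lie on the unit circle.

**Key Lemma 4.3.** *For every $n\ge2$ there is a good mass vector of the form $(1,\dots,1,s)$.*

**Proof.** First let $n=2$. Then $\Pi_1=m_2$ and $\Pi_0=M_1x$. With $\rho=m_2(m_2-m_1)/M_1^2$ we get
$$D(x)=\mu_1^2M_1^3\,(x^2-\rho),\qquad T(\theta_1,\theta_1)=2\mu_1^2M_1^3\,\rho\,(\rho-1).\tag{4.3}$$
An admissible vector is thus good exactly when $\rho\notin\{0,\frac14,\frac12,1\}$. The vector $(1,2)$ has $\rho=\frac29$.

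Now let $N\ge2$ and $s=\varepsilon-N$, so that the total mass is $\varepsilon$. We show that $(1,\dots,1,s)$ is good for all small $\varepsilon>0$. It is clearly admissible. The numbers
$$\alpha=\frac{s+1}2,\qquad b=s^3-s$$
have nonzero limits as $\varepsilon\to0$.

We have $\Pi_N=s$ and $\Pi_{N-1}=(s+1)x$. For $i<N$, equation (2.1) is the Chebyshev recursion $\Pi_{i-1}=2x\Pi_i-\Pi_{i+1}$. Consequently $p=p_0$ is given by
$$p(\theta)=s\cos N\theta+\cos\theta\,\frac{\sin N\theta}{\sin\theta}
=e^{iN\theta}\left(\alpha+\lambda^{-1}+\dots+\lambda^{-(N-1)}+\alpha\lambda^{-N}\right),\tag{4.4}$$
where $\lambda=e^{2i\theta}$. Among the $c_i$, only $c_0=1$ and $c_N=s^{-2}-1$ are nonzero. Since $p(0)=\varepsilon$, we obtain
$$T(\theta,\varphi)=p(\theta)p(\varphi)p(\theta+\varphi)-b,\qquad d(\theta)=\varepsilon\,p(\theta)^2-b.\tag{4.5}$$

*The zeros.* By (4.4), for large $|\lambda|$ we can write $p(\theta)^2=\alpha^2g(\lambda)^N$, where
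$$g(\lambda)=\lambda+\gamma+O(\lambda^{-1}),\qquad\gamma=\frac2{N\alpha}.$$
The function $g$ is holomorphic and invertible near infinity, uniformly in small $\varepsilon$. Choose $\Lambda$ with $\Lambda^N=b/(\varepsilon\alpha^2)$, so that $|\Lambda|\to\infty$, and let $\omega=e^{2\pi i/N}$. Solving $g(\lambda)=\Lambda\omega^j$ gives $N$ distinct solutions of $d=0$:
$$\lambda_j=\Lambda\omega^j-\gamma+O(\Lambda^{-1}),\qquad j=1,\dots,N.\tag{4.6}$$
Together with their inverses they are all $2N$ solutions.

*Nonresonance.* There are finitely many possible resonances. Suppose one of them holds along a sequence $\varepsilon\to0$. Comparing absolute values in (4.6) gives $\sum k_j=0$. The $\lambda_j$ are distinct, so the resonance has the form $\lambda_j\lambda_l=\lambda_{j'}\lambda_{l'}$ with $\{j,l\}\cap\{j',l'\}=\emptyset$. (We allow $j=l$ and $j'=l'$.) Now
$$\lambda_j\lambda_l=\Lambda^2\omega^{j+l}-\gamma\Lambda\,(\omega^j+\omega^l)+O(1),$$
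and $\gamma$ has a nonzero limit. So the pairs $\omega^j,\omega^l$ and $\omega^{j'},\omega^{l'}$ have the same product and the same sum. They therefore coincide, a contradiction.

*The determinant.* By (4.5) we have $p(\theta_j)^2=b/\varepsilon$ for all $j$. Thus, for $\psi=\theta_j\pm\theta_l$,
$$\frac{T(\theta_j,\pm\theta_l)^2}{d(\psi)}=\frac{b^2}{\varepsilon^2}\cdot\frac{\bigl(p(\psi)-\sigma\varepsilon\bigr)^2}{\varepsilon\,p(\psi)^2-b}\tag{4.7}$$
with some sign $\sigma\in\{1,-1\}$.

Let $\psi=\theta_j+\theta_l$, where possibly $j=l$. Then $|e^{2i\psi}|\sim|\Lambda|^2$, so by (4.4) the number $|p(\psi)|^2$ has the exact order $|\Lambda|^{2N}$, which is that of $\varepsilon^{-2}$. Hence (4.7) equals $b^2\varepsilon^{-3}(1+o(1))$.

Let $\psi=\theta_j-\theta_l$. Then $|e^{2i\psi}|\to1$, so $p(\psi)$ stays bounded and (4.7) is $O(\varepsilon^{-2})$.

By (4.2) it follows that
$$\varepsilon^3b^{-2}K\longrightarrow J-\tfrac12I,$$
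where all entries of $J$ equal $1$. The eigenvalues of the limit are $N-\frac12$ and $-\frac12$. So $\det K\ne0$ for small $\varepsilon$. ∎

## §5. Completing the Proof of the Theorem

### Return to positive masses

**Proposition 5.1.** *There is a polynomial $\Delta\in\mathbb Z[m_1,\dots,m_n]$ such that an admissible vector $m$ is good if and only if $\Delta(m)\ne0$.*

**Proof.** Regard the $\theta_j$ for the moment as independent variables, and consider
$$\Phi=\prod_{0<\sum|k_j|\le4}\left(\lambda_1^{k_1}\cdots\lambda_N^{k_N}-1\right),$$
$$\Psi=\det K\cdot\prod_jd(2\theta_j)\prod_{j\ne l}d(\theta_j+\theta_l)\,d(\theta_j-\theta_l),$$
where the last product is over ordered pairs. All denominators of $\det K$ cancel in $\Psi$. So $\Phi\Psi$ is a Laurent polynomial in the $\lambda_j$ with coefficients in $\mathbb Q[m_1^{\pm1},\dots,m_n^{\pm1}]$.

It is invariant under permutations and inversions of the $\lambda_j$. Hence it is a polynomial in the elementary symmetric functions of the numbers $\cos^2\theta_j=(\lambda_j+2+\lambda_j^{-1})/4$. At the zeros of $D$, these functions are, up to sign, the coefficients of $D$ divided by the leading one.

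Thus $\Phi\Psi$ becomes a rational function of $m$ over $\mathbb Q$ whose denominator divides a power of the product (4.1). Multiply it by that power and by a suitable nonzero integer, and call the result $\Delta$.

For admissible $m$, the inequality $\Phi\ne0$ is exactly nonresonance. When it holds, the factors $d(\cdot)$ in $\Psi$ are nonzero, so $\Psi\ne0$ is equivalent to $\det K\ne0$. ∎

### Proof of the Theorem

Take $\Delta$ from Proposition 5.1. By Key Lemma 4.3, $\Delta(1,\dots,1,s)\not\equiv0$. Under any of the conditions (i)–(iii), Proposition 3.5 and Lemma 3.4 give linear stability.

Suppose that also $\Delta(m)\ne0$. Positive masses are admissible, so $m$ is good. By Proposition 4.2 and Theorem 2.2, every neighborhood of $x_*$ in $\Sigma$ contains a set of positive measure filled by quasi-periodic $F$-invariant $N$-tori.

The flow carries these to invariant $n$-tori. Their union has positive Liouville measure and lies in an arbitrarily thin tube around the periodic orbit. The complement of a thin tube also has positive measure, so the flow is not ergodic. ∎

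### Proof of the Corollary

The zero set of the nonzero polynomial $\Delta$ is closed, nowhere dense and of measure zero. This gives (a). The polynomial $\Delta(1,\dots,1,s)$ has finitely many zeros, which gives (b).

For $(m_1,\dots,m_{n-1})$ outside a proper algebraic set, $\Delta(m_1,\dots,m_{n-1},\cdot)$ is not the zero polynomial. It is then nonzero for all large $m_n$, and condition (ii) gives (c). ∎

### Concluding Remark: The Role of the Ordering

Formula (2.3) shows both sides of the dichotomy. If $m_1>m_2\ge\dots\ge m_n$, then all $c_i$ are nonnegative and $c_0,c_1>0$. Since $\Pi_0$ and $\Pi_1$ have no common zero, $D$ is positive on the real line. The orbit then has no multiplier of modulus one, in agreement with [Sim(1996)]. Reversing the inequalities reverses the signs of $c_1,\dots,c_N$, and for strictly increasing masses all multipliers lie on the unit circle.

For two balls the exceptional set can be read from (4.3). The only ratios $m_2/m_1>1$ not covered by the Theorem are $1+2/\sqrt3$ and $2+\sqrt5$, the resonances of orders three and four.

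## References

[A(1989)] V. I. Arnold, *Mathematical Methods of Classical Mechanics*, 2nd ed., Springer, 1989.

[A-K-N(2006)] V. I. Arnold, V. V. Kozlov, A. I. Neishtadt, *Mathematical Aspects of Classical and Celestial Mechanics*, 3rd ed., Springer, 2006.

[C-W(1991)] J. Cheng, M. P. Wojtkowski, Linear stability of a periodic orbit in the system of falling balls, in *The Geometry of Hamiltonian Systems*, MSRI Publ. 22, Springer, 1991, 53–71.

[L-M(1986)] H. E. Lehtihet, B. N. Miller, Numerical study of a billiard in a gravitational field, *Physica D* 21 (1986), 93–104.

[L-W(1995)] C. Liverani, M. P. Wojtkowski, Ergodicity in Hamiltonian systems, *Dynamics Reported* 4 (1995), 130–202.

[Sim(1996)] N. Simányi, The characteristic exponents of the falling ball model, *Commun. Math. Phys.* 182 (1996), 457–468.

[Sim(2004)] N. Simányi, Proof of the ergodic hypothesis for typical hard ball systems, *Ann. Henri Poincaré* 5 (2004), 203–233.

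[Sim(2024)] N. Simányi, Proof of Wojtkowski's falling particle conjecture, arXiv:2407.12033.

[S-Sz(1999)] N. Simányi, D. Szász, Hard ball systems are completely hyperbolic, *Ann. of Math.* 149 (1999), 35–96.

[W(1990)] M. P. Wojtkowski, A system of one dimensional balls with gravity, *Commun. Math. Phys.* 126 (1990), 507–533.

[W-G-C(1990)] N. D. Whelan, D. A. Goodings, J. K. Cannizzo, Two balls in one dimension with gravity, *Phys. Rev. A* 42 (1990), 742–754.
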